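\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\kg}{\mathfrak g}
\newcommand{\kh}{\mathfrak h}
\newcommand{\kn}{\mathfrak n}
\newcommand{\km}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\renewcommand{\S}{\mathbb S}
\renewcommand{\d}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\del}{\partial}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathrm{Id}_V}

\title[Non-Abelian chaos up to the critical point]{Non-Abelian multiplicative chaos on the circle\\ up to the critical point}
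\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baverez associated matrix-valued random measures on the circle to a Kac--Moody unitarising measure and an irreducible representation of a compact Lie group, and studied their convergence in the $L^2$-phase. We prove convergence in the whole $L^1$-phase, show that this range is optimal, and construct the critical measure.

The highest weight coefficient of the limit is an ordinary Gaussian multiplicative chaos multiplied by an independent product of powers of Gamma variables. To prove this, we determine the law of the highest weight column of a sample of the unitarising measure. It is the law predicted by a conjectural product formula of Pickrell.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview and main results}
Gaussian multiplicative chaos \cite{Kah85,RV14} has two well-known thresholds. At the first one the second moment blows up, and at the second one the measure degenerates. The constructions of matrix-valued chaos that we know of \cite{CRV13,Bav26b} stop at the first threshold. This note treats the non-Abelian model of \cite{Bav26b} below, at and above the second one.

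Let $G$ be a compact connected simple Lie group with dual Coxeter number $\check h$, and let $D_0G_\C$ be the group of holomorphic maps $g:\D\to G_\C$ with $g(0)=1$. For $\kappa<-2\check h$, the Kac--Moody unitarising measure $\nu_\kappa$ of \cite{Bav26a} is a probability measure on $D_0G_\C$, defined by its covariance under the loop group of $G$. We spell out this property in Section~\ref{sec:KM}, and use nothing else about $\nu_\kappa$. Put
\[k:=-\kappa-\check h,\qquad\check\kappa:=-\kappa-2\check h>0.\]
Let $(\varrho,V)$ be a non-trivial irreducible unitary representation of $G$, extended to $G_\C$, with highest weight $\lambda$ and unit highest weight vector $v$. Its Casimir eigenvalue is $\Omega_\rho=|\lambda|^2+2(\lambda,\varpi)$, where $\varpi$ is the half-sum of the positive roots. With $g$ sampled from $\nu_\kappa$ and $H=g^*g$, set
\begin{equation}\label{eq:M}
\d M^\epsilon(e^{i\theta}):=(1-e^{-2\epsilon})^{\Omega_\rho/k}\,\varrho\big(H(e^{-\epsilon+i\theta})\big)\,\d\theta.
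\end{equation}
The main theorem of \cite{Bav26b} states that $M^\epsilon$ converges when $\kappa<-\check h-2|\lambda|^2$ (the number denoted $\lambda_\rho^+$ there equals $|\lambda|^2$). We remove the factor $2$, which is the best possible.

\begin{theorem}\label{thm:main}
Let $\kappa<-2\check h$, and let $\epsilon\to0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\kappa<-\check h-|\lambda|^2$, then $M^\epsilon$ converges weakly in probability to a measure $M$.
\item If $\kappa=-\check h-|\lambda|^2$, then $\sqrt{\log(1/\epsilon)}\,M^\epsilon$ converges weakly in probability to a measure $M$.
\item If $\kappa\geq-\check h-|\lambda|^2$, then $M^\epsilon(\S^1)\to0$ in probability.
\end{enumerate}
In cases \textup{(i)} and \textup{(ii)}, almost surely, $M$ has no atoms and $M(I)$ is positive definite for every non-empty open arc $I$. All these statements remain true if $H$ is replaced by $gg^*$ in \eqref{eq:M}, and the limit is then $\frac{\Tr M}{\dim V}\Id$.
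\end{theorem}

The second result describes the limit. Since the law of $M$ is invariant under conjugation by $G$, it applies to every vector of the orbit $Gv$, and the corresponding coefficients determine $M$ (Lemma~\ref{lem:span}).

\begin{theorem}\label{thm:structure}
Let $\kh\subset\kg_\C$ be the Cartan subalgebra. There are independent random variables $\chi$ and $Y$, both measurable functions of $g$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\chi(z)=\sum_{m\geq1}\chi_mz^m$, where the $\chi_m\in\kh$ are independent with densities proportional to $e^{-km|\chi_m|^2}$.
\item $Y=\prod_{\beta>0}\mathbf G_\beta^{-(\lambda,\beta)/k}$, where the $\mathbf G_\beta$ are independent Gamma variables of shapes $1-(\varpi,\beta)/k$, indexed by the positive roots.
\item In cases \textup{(i)} and \textup{(ii)}, $\langle v,Mv\rangle=c\,Y\km$, where $c\in(0,\infty)$ is deterministic and $\km$ is the subcritical, respectively critical, Gaussian multiplicative chaos of the field $2\Re(\lambda,\chi)$ on $\S^1$.
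\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $\vartheta$ be the highest root and $p_*:=(\check\kappa+1)/(\lambda,\vartheta)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item In case \textup{(i)}, $\langle v,M(\S^1)v\rangle$ is distributed as a constant multiple of $\mathbf e^{-|\lambda|^2/k}Y$, with $\mathbf e$ an independent exponential variable. For $p>0$, we have $\E[(\Tr M(\S^1))^p]<\infty$ if and only if $p<\min(k/|\lambda|^2,p_*)$. The measure $\Tr M$ has Hausdorff dimension $1-|\lambda|^2/k$.
\item For every $\kappa<-2\check h$ and $0<p<p_*$, as $|z|\to1$,
\[\E\big[\Tr\big(\varrho(H(z))^p\big)\big]\asymp(1-|z|)^{-(p^2|\lambda|^2+2p(\lambda,\varpi))/k}.\]
For $p\geq p_*$, this expectation is infinite near the circle.
\end{enumerate}
\end{corollary}

\subsection{Discussion}
Our approach is to compute the law of the holomorphic function $z\mapsto\varrho(g(z))v$. We show that it equals $e^{(\lambda,\chi)}\Phi$, where $\Phi$ is an infinite product of independent random $\mathrm{SU}_2$-loops applied to $v$, and $\chi$ is an independent Gaussian field. Near the circle, $|\Phi|^2$ is a large random constant times a rapidly decorrelating field, and the latter averages out against the chaos of $\chi$.

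The parameters $\zeta_j$ of these loops are the root subgroup coordinates of Pickrell and Pittman-Polletta \cite{PP10}, whose finite dimensional version is due to Lu \cite{Lu99}. Pickrell constructed invariant measures for loop groups on spaces of formal series \cite{Pic00}, and conjectured that they are product measures in these coordinates \cite{Pic22}. The law of the first coordinate was known to him. Propositions~\ref{prop:zeta}, \ref{prop:factor} and~\ref{prop:gauss} establish, for $\nu_\kappa$, the part of the product formula which concerns $\zeta$ and $\chi$. We say nothing about his remaining family of coordinates. The appearance of a free field at a shifted level is familiar from the $G_\C/G$ Wess--Zumino--Witten model \cite{GK89,GKR25}. The product $\Phi$ is a compact analogue of the Szeg\H o recursion with independent Verblunsky coefficients, whose behaviour near the circle is studied in \cite{CN19,LN24}. Averaging an independent field against an atomless chaos is also a step in \cite{JS17}.

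We do not rely on the correlation formulas of \cite{Bav26b}, and our results disagree with them on one point. Corollary~\ref{cor}(b) confirms the exponent $\Omega_\rho/k$, but the exact identity $\E[\varrho(H(z))]=(1-|z|^2)^{-\Omega_\rho/k}\Id$ of \cite[Proposition~3.3]{Bav26b} is not compatible with the covariance \eqref{eq:cov}. Indeed, covariance under a single $\mathrm{SU}_2$ already forces one coefficient of $g'(0)$ to have density proportional to $(1+|\zeta|^2)^{-2-\check\kappa}$, so the expectation is infinite for large $\lambda$. The discrepancy seems to come from the variation in \cite[Lemma~3.1]{Bav26b}, which does not preserve the normalisation $g(0)=1$. Corollary~\ref{cor}(b) also shows that the moment exponent is quadratic in $p$, whereas a rational function was tentatively suggested in \cite[Section~1.2]{Bav26b}.

We have not evaluated the constant $c$, which is a connection coefficient of the linear differential equation \eqref{eq:ode}. Nor do we look for a different renormalisation in the supercritical phase.

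\section{Preliminaries}

\subsection{Lie groups}
Maps from the disc lift to the universal cover, so we take $G$ simply connected. Fix a decomposition $\kg_\C=\kn_-\oplus\kh\oplus\kn_+$ with $\kn_+^*=\kn_-$, and let $N_-,T_\C,N_+$ be the corresponding subgroups. We call the elements of $T_\C N_+$ upper triangular, and their component in $T_\C$ the diagonal part. The invariant bilinear form $(\cdot,\cdot)$ is normalised by $(\vartheta,\vartheta)=2$ and identifies $\kh$ with its dual; we write $|x|^2=(x,x^*)$. The letter $\beta$ always denotes a positive root, and $\iota_\beta:\mathrm{SL}_2(\C)\to G_\C$ is the root homomorphism, with generators $e_\beta$, $f_\beta=e_\beta^*$ and $\beta^\vee=2\beta/|\beta|^2$. We have
\begin{equation}\label{eq:roots}
(e_\beta,f_\beta)=\frac2{|\beta|^2},\qquad\sum_\beta(\beta,x)\beta=\check hx\quad(x\in\kh),\qquad(\varpi,\vartheta)=\check h-1.
\end{equation}
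For a scalar $t$ we write $t^x=\exp(x\log t)$, and for $A\in T_\C$ we write $A^x=e^{(x,\log A)}$, whenever these are well defined. We usually omit $\varrho$ from the notation.

\begin{lemma}\label{lem:span}
The projections $uu^*$, $u\in Gv$, span the space of Hermitian endomorphisms of $V$.
\end{lemma}
\begin{proof}
Suppose that $\langle u,Qu\rangle=0$ on $Gv$, and hence on $\C^*Gv=G_\C v$. The function $\langle\gamma v,Q\gamma'v\rangle$ on $G_\C^2$ is antiholomorphic in $\gamma$, holomorphic in $\gamma'$ and zero on the diagonal. It therefore vanishes, and $Q=0$ by irreducibility.
\end{proof}

Every $g\in D_0G_\C$ has a Gauss decomposition near $0$,
\[g=e^{c}An,\qquad c=\sum_\beta c_\beta f_\beta,\quad A\in T_\C,\quad n\in N_+,\]
which extends wherever the fundamental highest weight coefficients of $g$ do not vanish. We write $c(g)$ and $A(g)$ when needed.

\subsection{Kac--Moody unitarising measures}\label{sec:KM}
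Let $\mathcal G_-$ be the group of rational maps from the Riemann sphere to $G_\C$ whose poles lie in $\D$. Let $\gamma$ be a rational loop in $G$ and $g\in D_0G_\C$. If
\begin{equation}\label{eq:action}
\gamma g=g'w\qquad\text{with }g'\in D_0G_\C,\ w\in\mathcal G_-,
\end{equation}
we put $\gamma\cdot g:=g'$. By Birkhoff factorisation \cite[Chapter~8]{PS86}, $\gamma\cdot g$ is uniquely defined on an open set and depends holomorphically on $g$. The definition also makes sense on a smaller disc containing the poles of $\gamma$ in $\D$, and smoothness always refers to the supremum norm on such a disc. We will use one elementary case repeatedly, which follows by induction on the height of roots: an $N_+$-valued meromorphic map with finitely many poles is a product $n'n''$ of $N_+$-valued maps, with $n'$ holomorphic, $n'(0)=1$ and $n''\in\mathcal G_-$.

The defining property of $\nu_\kappa$ \cite[Theorem~1.1(1)]{Bav26a} is that it transforms like $e^{-\check\kappa\mathscr S}$ times an invariant measure, where $\mathscr S$ is the K\"ahler potential of the loop group. We read this with the standard action \eqref{eq:action} and the standard level one potential. Thus, for Borel $F\geq0$,
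\begin{equation}\label{eq:cov}
\int F(\gamma\cdot g)R(\gamma,g)\,\d\nu_\kappa(g)=\int F(g)\,\d\nu_\kappa(g),
\end{equation}
where the integrals are over the domains of $\gamma$ and $\gamma^{-1}$ respectively. Here $R$ is the positive continuous cocycle extending $e^{-\check\kappa(\mathscr S(\gamma\cdot g)-\mathscr S(g))}$. Along a smooth path $g_t=\gamma_t\cdot g$, it satisfies
\begin{equation}\label{eq:R}
\frac{\d}{\d t}\log R(\gamma_t,g)=2\check\kappa\Re\frac1{2i\pi}\oint\big(\dot\gamma_t\gamma_t^{-1},\del g_t\,g_t^{-1}\big),
\end{equation}
the contour being a circle of radius close to $1$.

In this note, $\nu_\kappa$ is any Borel probability measure on $D_0G_\C$ satisfying \eqref{eq:cov}, and $\E$ denotes its expectation. For existence we refer to \cite{Bav26a}; see also \cite{Pic00}. We use neither uniqueness nor the second covariance formula of \cite{Bav26a}. Taking $\gamma$ constant shows that $\nu_\kappa$ is invariant under conjugation by $G$. In the mirror convention, where loops multiply $g$ on the right, $g(z)$ is replaced by $g(\bar z)^*$. This exchanges $g^*g$ and $gg^*$, so Theorem~\ref{thm:main} covers both conventions.

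\subsection{Root subgroup coordinates}
We give a direct construction of the coordinates of \cite{PP10} that we need. Let $\eta=\sum_\beta\beta^\vee$, and choose a generic $y_0$ with $0<(\beta,y_0)<1$ for all $\beta$. The ray $y_0+t\eta$ crosses the walls $\{(\beta,y)=n\}$, $n\geq1$, one at a time. Let $0=t_0<t_1<t_2<\cdots$, where $t_j$ is the $j$-th crossing time, let $y_j=y_0+t_j\eta$, and let $(\beta_j,n_j)$ label the $j$-th wall. With $d=\sum_\beta(\beta,\eta)$, we have for $j\geq1$
\[t_{j+d}=t_j+1,\qquad\beta_{j+d}=\beta_j,\qquad n_{j+d}=n_j+(\beta_j,\eta).\]
Define decreasing subgroups $D_0G_\C=S_0\supset S_1\supset\cdots$ by
\begin{align*}
S_j&:=\{g\in D_0G_\C:\ |z|^{y_j}g(z)|z|^{-y_j}\to1\text{ as }z\to0\}\\
&\phantom{:}=\{g\in D_0G_\C:\ c_\beta=O(z^{1+\lfloor(\beta,y_j)\rfloor})\text{ for all }\beta\}.
\end{align*}
Let $W_j$ be the group of upper triangular polynomials $w$ in $z^{-1}$ such that $|z|^{y_j}w|z|^{-y_j}$ is bounded near $0$. These groups increase with $j$. Finally, put
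\[\iota_j\begin{pmatrix}\mathsf a&\mathsf b\\\mathsf c&\mathsf d\end{pmatrix}:=\iota_{\beta_j}\begin{pmatrix}\mathsf a&\mathsf bz^{-n_j}\\\mathsf cz^{n_j}&\mathsf d\end{pmatrix},\qquad u_j(\zeta):=\iota_j\left(\frac1{\sqrt{1+|\zeta|^2}}\begin{pmatrix}1&-\bar\zeta\\\zeta&1\end{pmatrix}\right).\]

\begin{lemma}\label{lem:coord}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $w\in W_j$ and $g\in S_j$, then $wg=g'w'$, where $g'\in S_j$, and $w'\in W_j$ has the same diagonal part as $w$.
\item For $g\in S_{j-1}$, let $x(g)$ be the coefficient of $z^{n_j}$ in $c_{\beta_j}$. Let $\gamma=\iota_j\left(\begin{smallmatrix}\mathsf a&-\bar{\mathsf b}\\\mathsf b&\bar{\mathsf a}\end{smallmatrix}\right)\in\iota_j(\mathrm{SU}_2)$, and suppose that $\delta:=\mathsf a-\bar{\mathsf b}x(g)\neq0$. Then $\gamma\cdot g\in S_{j-1}$ and $x(\gamma\cdot g)=(\mathsf b+\bar{\mathsf a}x(g))/\delta$. The factor $w$ in \eqref{eq:action} lies in $W_j$ and has diagonal part $\delta^{\beta_j^\vee}$.
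\item The map $\Psi_j(\zeta,g):=(u_1(\zeta_1)\cdots u_j(\zeta_j))\cdot g$ is a real-analytic diffeomorphism from $\C^j\times S_j$ onto $D_0G_\C$. We have $\Psi_j(\zeta,g)\in\Psi_j(\zeta,1)S_j$ and
\begin{equation}\label{eq:w}
u_1(\zeta_1)\cdots u_j(\zeta_j)\,g=\Psi_j(\zeta,g)\,w,
\end{equation}
where $w\in W_j$ has diagonal part $\prod_{l\leq j}(1+|\zeta_l|^2)^{-\beta_l^\vee/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The conjugate of $wgw^{-1}$ by $|z|^{y_j}$ tends to $1$ at the origin, and so do its Gauss factors. Hence $wgw^{-1}=e^cAn$ near $0$, where $c$ and $A$ are holomorphic, $c$ vanishes to the orders required in $S_j$, $A(0)=1$, and $n$ is meromorphic. Write $n=n'n''$ as above. Then $n''\in W_j$, and we take $w'=n''w$.

(b) We have $g=\iota_j\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)g''$ with $g''\in S_j$. Apply (a) after using the identity
\[\begin{pmatrix}\mathsf a&-\bar{\mathsf b}\\\mathsf b&\bar{\mathsf a}\end{pmatrix}\begin{pmatrix}1&0\\x&1\end{pmatrix}=\begin{pmatrix}1&0\\(\mathsf b+\bar{\mathsf a}x)/\delta&1\end{pmatrix}\begin{pmatrix}\delta&-\bar{\mathsf b}\\0&1/\delta\end{pmatrix}.\]

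(c) By (b), $(\zeta,g)\mapsto u_j(\zeta)\cdot g$ maps $\C\times S_j$ onto $S_{j-1}$, with inverse $g\mapsto(x(g),u_j(-x(g))\cdot g)$. Iterating gives the first claim and \eqref{eq:w}. The inclusion follows from (a) and the case $g=1$ of \eqref{eq:w}.
\end{proof}

Every $g\in D_0G_\C$ thus determines a sequence $(\zeta_j)_{j\geq1}$ and remainders $g_j\in S_j$ such that $g=\Psi_j(\zeta_1,\dots,\zeta_j,g_j)$.

\subsection{Gaussian multiplicative chaos on the circle}\label{sec:GMC}
Let $\varphi$ be the centred Gaussian harmonic function in $\D$ with covariance $-2\tau\log|1-z\bar z'|$, and let
\begin{equation}\label{eq:gmc}
\d\km_\epsilon=(1-e^{-2\epsilon})^\tau e^{\varphi(e^{-\epsilon+i\theta})}\d\theta.
\end{equation}
We use the following known facts. If $\tau<1$, then $\km_\epsilon$ converges weakly in probability, and if $\tau=1$, then $\sqrt{\log(1/\epsilon)}\,\km_\epsilon$ does. In both cases the limit $\km$ is almost surely atomless with full support. If $\tau\geq1$, then $\km_\epsilon(\S^1)\to0$ in probability. See \cite{Kah85,RV14,DRSV14a,DRSV14b}, and \cite[Theorem~1.3 and Section~6]{JS17} for this regularisation. If $\tau<1$, then $\km$ has dimension $1-\tau$ \cite[Section~4]{RV14}, and $\km(\S^1)$ has the law of $2\pi\mathbf e^{-\tau}/\Gamma(1-\tau)$ \cite{Rem20,CN19}.

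\section{The law of the highest weight column}

\subsection{Two change of variable formulas}
Let $P=(P_\beta)$ be a family of monic polynomials with zeros in $\D$, such that $P_{\beta+\beta'}$ divides $zP_\beta P_{\beta'}$ whenever $\beta+\beta'$ is a root. If $g$ has a Gauss decomposition at these zeros, put
\[\Gamma_P(g):=(z^{-1}c_\beta\bmod P_\beta)_\beta,\]
written in the monomial basis. For $P_\beta=z^{\lfloor(\beta,y_j)\rfloor}$ we denote this map by $\Gamma_j$. It takes values in $\C^j$ and its zero set is $S_j$. The next lemma is responsible for the shift from $\check\kappa$ to $k$.

\begin{lemma}\label{lem:jac}
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $g\in S_j$, the differential of $\zeta\mapsto\Gamma_j(\Psi_j(\zeta,g))$ at $0$ is complex linear and unipotent.
\item Let $P,P'$ be two such families with the same degrees, and let $\Gamma_P(g)=0$. Suppose that $\gamma$ maps the zero set of $\Gamma_P$ near $g$ into that of $\Gamma_{P'}$, and that the factor $w$ in \eqref{eq:action} is upper triangular, with diagonal part $w_T$. Then $\d(\Gamma_{P'}\circ\gamma)=\mathcal J\circ\d\Gamma_P$ at $g$, where
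\begin{equation}\label{eq:jac}
\det\mathcal J=\prod_\beta\Big(w_T(\infty)^{-\beta\deg P_\beta}\prod_{P_\beta(a)=0}A(a)^{\beta}\prod_{P'_\beta(a)=0}A'(a)^{-\beta}\Big).
\end{equation}
Here $A=A(g)$, $A'=A(\gamma\cdot g)$, and zeros are counted with multiplicity.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) To first order, $u_l(\zeta_l)=1+\zeta_lf_{\beta_l}z^{n_l}-\bar\zeta_le_{\beta_l}z^{-n_l}$. The last term acts tangentially to $S_j$ by Lemma~\ref{lem:coord}(a). The remaining terms $\xi=\sum_l\zeta_lf_{\beta_l}z^{n_l}$ change $c$ by $\frac{\ad_c}{e^{\ad_c}-1}\xi$, which is unitriangular with respect to the height.

(b) Let $\xi$ lie in the span of the $f_\beta z^n$, $1\leq n\leq\deg P_\beta$. The variation $g\xi$ of $g=e^cAn$ changes $c$ by
\[\frac{\ad_c}{1-e^{-\ad_c}}\,[\Ad_{An}\xi]_{\kn_-}.\]
By the divisibility assumption, the first operator descends to the quotient by $(zP_\beta)_\beta$, where it is unipotent. The second one is block triangular with respect to the height, and its $\beta$-block is multiplication by $A^{-\beta}$ modulo $zP_\beta$. So $\xi\mapsto\d\Gamma_P(g\xi)$ has determinant $\prod_\beta\prod_{P_\beta(a)=0}A(a)^{-\beta}$. In particular $\Gamma_P$ is a submersion at $g$, and $\mathcal J$ exists.

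The induced variation of $g'=\gamma\cdot g$ is $g'(\Ad_w\xi)_+$, where $(\cdot)_+$ keeps the positive powers in the Laurent expansion near $\S^1$. This adds one more block triangular factor, with $\beta$-block $z^n\mapsto(w_T^{-\beta}z^n)_+$. The image of $z^n$ is a polynomial of degree $n$ with leading coefficient $w_T(\infty)^{-\beta}$. Applying the first computation at $g'$ and dividing gives \eqref{eq:jac}.
\end{proof}

The next lemma restricts \eqref{eq:cov} to the null set $S_j$. Asking only for an inequality lets us avoid all questions of integrability.

\begin{lemma}\label{lem:slice}
Suppose that $(\zeta_1,\dots,\zeta_j)$ has a positive, bounded and continuous density $p_j$, and is independent of $g_j$. Let $\nu^j$ be the law of $g_j$. Let $\gamma$ be a rational loop in $G$, $E\subset S_j$ a Borel set, and $\hat\zeta:E\to\C^j$ a measurable map. For $g\in E$ put $\hat g=\Psi_j(\hat\zeta(g),g)$, and assume that $\gamma\cdot\hat g\in S_j$ and that the absolute real Jacobian $D(g)$ of $\zeta\mapsto\Gamma_j(\gamma\cdot\Psi_j(\zeta,g))$ at $\hat\zeta(g)$ is non-zero. Then, for Borel $F\geq0$,
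\[\int_E\frac{p_j(\hat\zeta(g))}{p_j(0)}\,\frac{R(\gamma,\hat g)}{D(g)}\,F(\gamma\cdot\hat g)\,\d\nu^j(g)\leq\int F\,\d\nu^j.\]
\end{lemma}
\begin{proof}
We may take $F$ bounded and continuous. Let $\psi$ be a continuous probability density on $\C^j$, and apply \eqref{eq:cov} to the function $\Psi_j(\zeta,g)\mapsto\varepsilon^{-2j}\psi(\zeta/\varepsilon)F(g)$. The right-hand side is at most $p_j(0)\int F\d\nu^j+o(1)$ as $\varepsilon\to0$. On the left, restrict to $g\in E$ and substitute $\zeta=\hat\zeta(g)+\varepsilon\xi$. The integrand converges pointwise to $p_j(\hat\zeta)\psi(\mathsf D\xi)F(\gamma\cdot\hat g)R(\gamma,\hat g)$, where $\mathsf D$ is the differential in $\zeta$ of the first $j$ coordinates of $\gamma\cdot\Psi_j(\zeta,g)$. By Lemma~\ref{lem:jac}(a), $|\det\mathsf D|=D(g)$. Fatou's lemma concludes the proof.
\end{proof}

\subsection{The root subgroup coordinates are independent}

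\begin{proposition}\label{prop:zeta}
For each $j$, the variables $\zeta_1,\dots,\zeta_j,g_j$ are independent, and $\zeta_j$ has density
\[\frac{s_j}\pi(1+|\zeta|^2)^{-1-s_j},\qquad s_j:=\frac2{|\beta_j|^2}\big(kn_j-(\varpi,\beta_j)\big).\]
\end{proposition}
\begin{proof}
We first check the identity
\begin{equation}\label{eq:sum}
\sum_{l<j}(\beta_l,\beta_j^\vee)=\frac2{|\beta_j|^2}\big(\check hn_j-(\varpi,\beta_j)\big)-1.
\end{equation}
Let $\sigma$ be the odd $1$-periodic function equal to $t-\frac12$ on $(0,1)$. By \eqref{eq:roots},
\[\sum_{l<j}\beta_l=\sum_\beta\lfloor(\beta,y_j)\rfloor\beta-\beta_j=\check hy_j-\varpi-\tfrac12\beta_j-\sum_\beta\sigma((\beta,y_j))\beta.\]
The last sum is half of the same sum over all roots. Since $(\beta_j,y_j)=n_j$ is an integer, it is invariant under the reflection in $\beta_j$, hence orthogonal to $\beta_j$. This gives \eqref{eq:sum}.

Now assume the proposition for $j-1$, and let $g\in S_{j-1}$, $\gamma$, $x$ and $\delta$ be as in Lemma~\ref{lem:coord}(b). The coefficient of $f_{\beta_j}z^{n_j-1}$ in $\del g\,g^{-1}$ is $n_jx$. So, in the direction $\zeta f_{\beta_j}z^{n_j}-\bar\zeta e_{\beta_j}z^{-n_j}$ at $\gamma=1$, the derivatives of $\log R$ and $\log|\delta|$ are $-4\check\kappa n_j|\beta_j|^{-2}\Re(\bar\zeta x)$ and $-\Re(\bar\zeta x)$. Both vanish in the diagonal direction. As $R$ and $|\delta|$ are cocycles and $\{\gamma:\delta\neq0\}$ is connected, we get $R(\gamma,g)=|\delta|^{4\check\kappa n_j/|\beta_j|^2}$.

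Apply Lemma~\ref{lem:slice} on $S_{j-1}$, with $\hat\zeta=0$ and $E=\{\delta\neq0\}$. Lemma~\ref{lem:jac} gives $D=|\delta|^{-2\sum_{l<j}(\beta_l,\beta_j^\vee)}$, so $R/D=|\delta|^{2(s_j-1)}$ by \eqref{eq:sum}. Since $1+|x(\gamma\cdot g)|^2=(1+|x|^2)/|\delta|^2$, the measure $\nu':=(1+|x|^2)^{s_j-1}\nu^{j-1}$ satisfies
\[\int_EF(\gamma\cdot g)\,\d\nu'\leq\int F\,\d\nu'.\]
Using $\gamma^{-1}$ as well, we see that $\gamma$ preserves $\nu'$ on its domain. The $x$-marginal of $\nu'$ is locally finite on $\C$ and preserved by the rotations of the sphere, so it is finite and atomless. Hence $\nu'$ is a finite $\iota_j(\mathrm{SU}_2)$-invariant measure.

A Haar element of $\iota_j(\mathrm{SU}_2)$ can be written $u_j(\zeta)t$, where $t$ is diagonal and $\zeta$ is independent of $t$ with density $\pi^{-1}(1+|\zeta|^2)^{-2}$. Averaging over the group shows that, under $\nu'$, the coordinate $\zeta_j=x$ has this density and is independent of $g_j$. Dividing by $(1+|x|^2)^{s_j-1}$ completes the induction.
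\end{proof}

In particular, $\zeta_j$ is rotationally invariant, $s_j\asymp j$, $\E|\zeta_j|^2=1/(s_j-1)$, and $\E|\zeta_j|^p=O(j^{-p/2})$ as $j\to\infty$ for each fixed $p>0$.

\subsection{The infinite product}
Put $\hat u_j=(1+|\zeta_j|^2)^{(\lambda,\beta_j^\vee)/2}\varrho(u_j(\zeta_j))$, so that $\hat u_j(z)v=\exp(\zeta_jz^{n_j}f_{\beta_j})v$. For $J\geq j$, let
\[\Phi_j^J(z):=\hat u_{j+1}(z)\cdots\hat u_J(z)v.\]
By \eqref{eq:w}, this is a polynomial in $z$, and
\begin{equation}\label{eq:gv}
\Phi_0^J=\Psi_J(\zeta,1)v,\qquad gv=\hat u_1\cdots\hat u_j\,g_jv.
\end{equation}
By rotational invariance, $(\Phi_j^J)_J$ is a martingale with mean $v$ once $j$ is large enough.

The operator $L:=(\lambda,\eta)-\eta$ on $V$ kills $v$ and is at least $1$ on $v^\perp$. For $z=e^{-\epsilon+i\theta}$, we have $u_j(z)=|z|^{-y_j}u_j(e^{i\theta})|z|^{y_j}$. Therefore
\begin{equation}\label{eq:X}
X_j^J(z):=|z|^{y_j-(\lambda,y_j)}\Phi_j^J(z)=B_{j+1}\cdots B_Jv,\qquad B_l:=e^{-\epsilon(t_l-t_{l-1})L}\,\hat u_l(e^{i\theta}).
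\end{equation}
Each $B_l$ is a contraction times a scalar multiple of a unitary operator.

\begin{lemma}\label{lem:moment}
There are $C$ and $j_0$ such that, for all $\epsilon\leq1$, $J\geq j\geq j_0$ and $x\in V$,
\[\E|B_{j+1}\cdots B_Jx|^2\leq\Big(1+\frac C{\epsilon j}\Big)^C|x|^2.\]
\end{lemma}
\begin{proof}
Let $x_l=B_{l+1}\cdots B_Jx$, $a_l=\E|\langle v,x_l\rangle|^2$ and $b_l=\E|x_l|^2-a_l$. On the circle, $\hat u_l^*v-v$ is orthogonal to $v$, is centred, and has second moment $O(1/l)$. Moreover, $\hat u_l^*\hat u_l$ is a scalar with mean $1+O(1/l)$. Since $\hat u_l$ is independent of $x_l$,
\[a_l\leq a_{l-1}\leq a_l+\frac Clb_l,\qquad b_{l-1}\leq e^{-2\epsilon(t_l-t_{l-1})}\Big(b_l+\frac Cl(a_l+b_l)\Big).\]
Let $K=\max_{j\leq l\leq J}(a_l+b_l)$, and recall that $t_l=l/d+O(1)$. Summing the second inequality and then the first one gives
\[b_l\leq e^{-2\epsilon(t_J-t_l)}b_J+\frac{CK}{\epsilon l},\qquad a_l\leq a_J+\frac{CK}{\epsilon l}.\]
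Thus $K\leq|x|^2+C'K/(\epsilon j)$, which proves the lemma when $\epsilon j\geq2C'$. For the steps with $\epsilon l<2C'$, use $\E|x_{l-1}|^2\leq(1+C/l)\E|x_l|^2$.
\end{proof}

By martingale convergence in $L^2$ of circles, $\Phi_j^J$ converges almost surely and locally uniformly as $J\to\infty$, for $j\geq j_0$ and hence for all $j$. We denote the limits by $\Phi_j$ and $X_j$. Since $\E X_j=v$,
\begin{equation}\label{eq:tail}
\E|\Phi_j(z)-v|^2\leq\E|X_j(z)-v|^2\leq\frac C{\epsilon j}\qquad\text{if }\epsilon\leq1,\ \epsilon j\geq1\text{ and }j\geq j_0.
\end{equation}

For $g\in S_{Nd}$, the map $\tilde c:=\Ad_{z^{N\eta}}c(g)$ is holomorphic near $0$ and vanishes at $0$. Let $\|\tilde c\|$ be its supremum on $\frac12\D$, with $\|\tilde c\|=\infty$ if $g$ has no Gauss decomposition there.

\begin{proposition}\label{prop:factor}
As $j\to\infty$, $\log A(g_j)$ converges locally uniformly in probability to a holomorphic map $\chi:\D\to\kh$, which is independent of $(\zeta_j)_{j\geq1}$. We have
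\begin{equation}\label{eq:factor}
g_jv=e^{(\lambda,\chi)}\Phi_j\qquad\text{for all }j\geq0.
\end{equation}
Moreover, $c(g_j)$ is a function of $(\zeta_l)_{l>j}$, and $\E[\min(1,\|\tilde c(g_{Nd})\|^2)]\leq C/N$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:coord}(c), $g=\Psi_J(\zeta,1)s$ with $s\in S_J$. The vector $sv$ is proportional to $v$ up to an order at $0$ which tends to infinity with $J$. Hence $gv\wedge\Phi_0^J$ vanishes to that order, and $gv\wedge\Phi_0=0$. So $gv=\phi_\lambda\Phi_0$ for a meromorphic function $\phi_\lambda$, and \eqref{eq:gv} gives $g_jv=\phi_\lambda\Phi_j$ for all $j$.

By \eqref{eq:tail}, $\Phi_j\to v$ locally uniformly in probability. Therefore $\phi_\lambda$ has no zeros or poles, and $A(g_j)^\lambda=\langle v,g_jv\rangle\to\phi_\lambda$. Applied to the fundamental weights, this defines $\chi$, and \eqref{eq:factor} follows. As $\chi$ is a function of $g_j$ for every $j$, it is independent of $\zeta$ by Proposition~\ref{prop:zeta}.

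For the last claims take $\lambda$ regular, so that $c\mapsto e^cv$ is a closed embedding of $\kn_-$, and note that $e^{c(g_j)}v=\Phi_j/\langle v,\Phi_j\rangle$. For $j=Nd$, the vector $y_j-N\eta$ is bounded. So the holomorphic function $z^{N\eta-N(\lambda,\eta)}\Phi_j-v$ is at most $C|X_j-v|$ in norm on $|z|=3/4$. We conclude by \eqref{eq:tail} and Cauchy's formula.
\end{proof}

\subsection{The Gaussian field}
Diagonal loops do not preserve $S_j$. We use diagonal Blaschke loops, which move a few of the zeros of the $c_\beta$ away from the origin, and we show that the cost of moving them is of second order.

\begin{proposition}\label{prop:gauss}
The map $\chi$ has the law described in Theorem~\ref{thm:structure}\textup{(a)}.
\end{proposition}
\begin{proof}
Fix $m\geq1$, a regular dominant $\mu$ in the coroot lattice, and $N_0$ such that $N_0\eta-m\mu$ is dominant. Constants may depend on these choices, but not on the small parameter $b\in\C$ or the large integer $N$. Let $j=(N+N_0)d$, and put
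\[\gamma_b=\Big(\frac{1-\bar bz^m}{1-bz^{-m}}\Big)^\mu,\qquad P^0_\beta=z^{N_0(\beta,\eta)}(1-bz^{-m})^{(\beta,\mu)},\qquad P_\beta=z^{N(\beta,\eta)}P^0_\beta.\]
We also write
\[f_b=-\mu\log(1-\bar bz^m),\qquad\omega_b(\chi)=2k\Re\sum_{a^m=b}(\mu,\chi(a)).\]

\textbf{The action of $\gamma_b$.} Suppose that $g=e^cAn\in S_j$ has a Gauss decomposition on $\frac12\D$. Let $w_T=(1-bz^{-m})^{-\mu}$ and factorise $w_Tnw_T^{-1}=n'n''$. Then
\[\gamma_bg=\big(e^{\Ad_{\gamma_b}c}\,e^{-f_b}A\,n'\big)\big(n''w_T\big).\]
The same computation applies to $\gamma_b^{-1}$. So, among maps with a Gauss decomposition on $\frac12\D$, the loop $\gamma_b$ sends $S_j$ bijectively onto $\{\Gamma_P=0\}$, and it subtracts $f_b$ from $\log A$.

We compute $R$ from \eqref{eq:R} along $\gamma_{tb}$, $0\leq t\leq1$. The polar part in $\D$ of the logarithmic derivative in $t$ is $\mu b/(z^m-tb)$. At a pole $a=a(t)$, its residue is $\dot a\mu$. Since $c(\gamma_{tb}\cdot g)$ vanishes at $a$, this pole contributes $\dot a\,(\mu,\del_z(\log A-f_{tb})(a))$. Integrating in $t$, we get
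\[R(\gamma_b,g)=(1-|b|^2)^{\check\kappa m|\mu|^2}\prod_{a^m=b}|A(a)^\mu|^{2\check\kappa}.\]
Let $\hat g=\gamma_b\cdot g$ and $\hat A=A(\hat g)$. By \eqref{eq:jac} and \eqref{eq:roots}, the map $\mathcal J$ attached to $\gamma_b^{-1}$ at $\hat g$ has determinant $\prod_{a^m=b}\hat A(a)^{\check h\mu}$. Since $\check\kappa+\check h=k$,
\begin{equation}\label{eq:weight}
\frac{R(\gamma_b^{-1},\hat g)}{|\det\mathcal J|^2}=(1-|b|^2)^{\check\kappa m|\mu|^2}e^{-\omega_b(\log\hat A)}.
\end{equation}

\textbf{Solving $\Gamma_P=0$.} Let $g\in S_j$ and $\tilde c=\Ad_{z^{(N+N_0)\eta}}c(g)$. Let $\zeta=(0,\zeta')$ with $\zeta'\in\C^{N_0d}$, and define on $\frac12\D$
\[h:=\Psi_{N_0d}\big(\zeta',z^{-N_0\eta}e^{\tilde c}z^{N_0\eta}\big).\]
This is a smooth function of $(\zeta',\tilde c)$ which does not depend on $N$ and equals $1$ at the origin. Since $z^{N\eta}u_{Nd+l}z^{-N\eta}=u_l$, comparing Gauss decompositions in \eqref{eq:w} gives
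\begin{equation}\label{eq:h}
\Ad_{z^{N\eta}}c(\Psi_j(\zeta,g))=c(h),\qquad A(\Psi_j(\zeta,g))=A(h)A(g).
\end{equation}
Thus $\Gamma_P(\Psi_j(\zeta,g))=0$ if and only if $\mathcal E(\zeta',\tilde c,b):=\Gamma_{P^0}(h)=0$. We have
\[\mathcal E(0,0,b)=0,\qquad\mathcal E(0,\tilde c,0)=0,\qquad\d_{\zeta'}\mathcal E(0,0,b)=\mathrm{Id}.\]
By the implicit function theorem, there is $r_0>0$ such that, for $|b|,\|\tilde c\|<r_0$, the equation has a smooth solution $\hat\zeta'$ vanishing when $b=0$ or $\tilde c=0$. Decreasing $r_0$ if necessary,
\begin{equation}\label{eq:small}
|\hat\zeta'|\leq C|b|\,\|\tilde c\|.
\end{equation}
Put $\hat\zeta=(0,\hat\zeta')$. The low order coefficients of $\Gamma_P$ form the map $\Gamma_{Nd}$, which vanishes at $\Psi_j((0,\zeta'),g)$ for all $\zeta'$. By Lemma~\ref{lem:jac}(a), the absolute Jacobian $D'$ of $\Gamma_P\circ\Psi_j(\cdot,g)$ at $\hat\zeta$ therefore equals that of $\mathcal E(\cdot,\tilde c,b)$ at $\hat\zeta'$. It tends to $1$ as $\|\tilde c\|\to0$.

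\textbf{The limit $N\to\infty$.} Let $F\geq0$ be a bounded continuous function on the space of formal power series. Apply Lemma~\ref{lem:slice} to $\gamma_b^{-1}$, the set $E=\{\|\tilde c\|<r_0\}$ and the function $F(\log A)$. We have $D=|\det\mathcal J|^2D'$, so \eqref{eq:weight} gives
\[(1-|b|^2)^{\check\kappa m|\mu|^2}\,\E\Big[\pi_N\,\frac{F(\log\hat A+f_b)e^{-\omega_b(\log\hat A)}}{D'}\Big]\leq\E[F(\log A(g_j))],\]
where $\hat A=A(\Psi_j(\hat\zeta,g_j))$ and $\pi_N=\mathbf 1_E\,p_j(\hat\zeta)/p_j(0)\in[0,1]$. By \eqref{eq:h} and Proposition~\ref{prop:factor}, the fraction converges in probability to $F(\chi+f_b)e^{-\omega_b(\chi)}$. The variable $\pi_N$ is a function of $\tilde c$, so it is independent of $\chi$. On $E$ we have $\pi_N\geq1-CN|\hat\zeta'|^2$, so \eqref{eq:small} and Proposition~\ref{prop:factor} give $\E\pi_N\geq1-C|b|^2-o(1)$. Truncate the fraction at a constant level, let $N\to\infty$, and remove the truncation. We obtain
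\begin{equation}\label{eq:CM}
\E\big[F(\chi+f_b)e^{-\omega_b(\chi)}\big]\leq(1+C|b|^2)\,\E[F(\chi)]
\end{equation}
for small $b$. This is an inequality between measures, so it holds for all Borel $F\geq0$.

\textbf{Iteration.} Now let $b\in\C$ be arbitrary. Applying \eqref{eq:CM} $n$ times with parameter $b/n$ gives
\[\E\Big[F(\chi+nf_{b/n})\,e^{-n\omega_{b/n}(\chi)-\binom n2\omega_{b/n}(f_{b/n})}\Big]\leq\Big(1+\frac{C|b|^2}{n^2}\Big)^n\E[F(\chi)].\]
Note that $\sum_{a^m=b}\chi(a)=m\sum_{l\geq1}\chi_{ml}b^l$. For continuous $F$, Fatou's lemma yields
\[\E\Big[F(\chi+\bar b\mu z^m)\,e^{-km(|\chi_m+\bar b\mu|^2-|\chi_m|^2)}\Big]\leq\E[F(\chi)].\]
The same holds for $-b$, and the admissible $\mu$ span $\kh$. So, for each $n$, the law of $(\chi_1,\dots,\chi_n)$ multiplied by $\exp(k\sum_{m\leq n}m|\chi_m|^2)$ is translation invariant. Being locally finite, it is a multiple of Lebesgue measure.
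\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:structure}}

Put $\tau=|\lambda|^2/k$ and $q=2(\lambda,\varpi)/k$, so that $\Omega_\rho/k=\tau+q$. By Proposition~\ref{prop:gauss}, $\varphi=2\Re(\lambda,\chi)$ is the field of Section~\ref{sec:GMC}. By \eqref{eq:factor}, on the circle of radius $e^{-\epsilon}$,
\begin{equation}\label{eq:split}
(1-e^{-2\epsilon})^{\Omega_\rho/k}(gv)(gv)^*\,\d\theta=(1-e^{-2\epsilon})^q\,\Phi_0\Phi_0^*\,\d\km_\epsilon,
\end{equation}
and $\Phi_0$ is independent of $\km_\epsilon$. It remains to understand $\Phi_0$ near the circle.

\subsection{One- and two-point functions}
The coordinates of index much smaller than $1/\epsilon$ contribute to $|\Phi_0|^2$ the constant
\[\Pi_j:=\prod_{l\leq j}(1+|\zeta_l|^2)^{(\lambda,\beta_l^\vee)}.\]

\begin{lemma}\label{lem:Y}
Almost surely, $N^{-q}\Pi_{Nd}\to c_0Y$, where $c_0=\prod_\beta(\beta,\eta)^{(\lambda,\beta)/k}$ and $Y$ is as in Theorem~\ref{thm:structure}\textup{(b)}. Moreover, $\E[\Pi_{Nd}^p]\asymp N^{pq}$ for $0<p<p_*$, and $\E[\Pi_{Nd}^p]=\infty$ for $p\geq p_*$.
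\end{lemma}
\begin{proof}
The variables $\mathbf e_{\beta_l,n_l}:=s_l\log(1+|\zeta_l|^2)$ are independent standard exponentials. With $x_\beta=(\varpi,\beta)/k<1$,
\[\log\Pi_{Nd}=\sum_\beta\frac{(\lambda,\beta)}k\sum_{n\leq N(\beta,\eta)}\frac{\mathbf e_{\beta,n}}{n-x_\beta}.\]
The variances are summable, so $\sum_{n\leq K}\mathbf e_{\beta,n}/(n-x_\beta)-\log K$ converges almost surely. For $t<1-x_\beta$, its exponential moment of order $t$ is
\[K^{-t}\prod_{n\leq K}\frac{n-x_\beta}{n-x_\beta-t}\longrightarrow\frac{\Gamma(1-x_\beta-t)}{\Gamma(1-x_\beta)},\]
and it is infinite otherwise. This identifies the limit as $-\log\mathbf G_\beta$. Among the conditions $p(\lambda,\beta)<k-(\varpi,\beta)$, the strongest is the one for $\beta=\vartheta$, which reads $p<p_*$.
\end{proof}

For $s>0$, let $j(s)=d\lceil s/\epsilon\rceil$ and $Z_s(\theta)=X_{j(s)}X_{j(s)}^*(e^{-\epsilon+i\theta})$. Observe that $X_j^{\otimes n}$ is the vector $X_j$ attached to the weight $n\lambda$. So, by Lemma~\ref{lem:moment}, each moment of $|X_{j(s)}|$ and $|X_{j(s)}^J|$ is bounded, uniformly in $\theta$, $J$ and small $\epsilon$.

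\begin{proposition}\label{prop:layer}
Fix $s>0$ and let $\epsilon\to0$. Then $\E Z_s(\theta)$, which does not depend on $\theta$, converges to a matrix $Q(s)$. The covariances between entries of $Z_s(\theta)$ and of $Z_s(\theta')$ tend to $0$, uniformly on $\{|e^{i\theta}-e^{i\theta'}|\geq\delta\}$ for each $\delta>0$. Moreover, $s^qQ(s)\to c_1\Id$ as $s\to0$, for some $c_1\in(0,\infty)$.
\end{proposition}
\begin{proof}
Let $S>\max(s,1)$, $j=j(s)$ and $J=j(S)$. We have $X_j-X_j^J=B_{j+1}\cdots B_J(X_J-v)$. By independence, Lemma~\ref{lem:moment} and \eqref{eq:tail}, its second moment is at most $C_s/S$. By H\"older's inequality, $X_j^J(X_j^J)^*$ therefore approximates $Z_s$ in $L^2$ as $S\to\infty$, uniformly in $\theta$ and small $\epsilon$. It suffices to prove the first two claims for this truncation.

Let $j<l\leq J$ and $\xi_l=\zeta_le^{in_l\theta}f_{\beta_l}-\bar\zeta_le^{-in_l\theta}e_{\beta_l}$. Up to an error $O(\epsilon^{3/2})$ in any fixed $L^p$,
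\[\hat u_l(e^{i\theta})=1+\xi_l+\tfrac12\xi_l^2+\tfrac12(\lambda,\beta_l^\vee)|\zeta_l|^2.\]
Also $\E|\zeta_l|^2=|\beta_l|^2/(2kn_l)+O(\epsilon^2)$. In the $N$-th period of $d$ steps, each root $\beta$ occurs $(\beta,\eta)$ times, with $n_l=N(\beta,\eta)+O(1)$. So the composition of the maps $Q\mapsto\E[B_lQB_l^*]$ over this period is $1+\epsilon\mathcal D_{\epsilon N}+O(\epsilon^{3/2})$, where
\[\mathcal D_tQ=-LQ-QL+\frac{q+\mathcal L}tQ,\qquad\mathcal L=-\frac1{4k}\sum_\beta|\beta|^2(\ad_{e_\beta}\ad_{f_\beta}+\ad_{f_\beta}\ad_{e_\beta}).\]
This is an Euler scheme, run backwards from $Q(S)=vv^*$, for
\begin{equation}\label{eq:ode}
Q'(t)=-\mathcal D_tQ(t).
\end{equation}
The truncated mean thus converges to a solution of \eqref{eq:ode}. Letting $S\to\infty$, we see that $Q$ exists and solves \eqref{eq:ode}.

For two points, apply the same expansion to $B_l(\theta)\otimes B_l(\theta')$. The $N$-th period now acts by
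\[1+\epsilon(\mathcal D_{\epsilon N}\otimes1+1\otimes\mathcal D_{\epsilon N})+\mathcal O_N+O(\epsilon^{3/2}),\]
where $\mathcal O_N$ is the sum over the period of the terms $n_l^{-1}e^{\pm in_l(\theta-\theta')}\mathcal B^\pm_{\beta_l}$, for fixed operators $\mathcal B_\beta^\pm$. For each $\beta$, the $n_l$ run through consecutive integers. By Abel summation, the sums $\Sigma_N=\sum_{N<N'\leq J/d}\mathcal O_{N'}$ are $O(\epsilon/\delta)$. Multiplying the unknown at index $Nd$ by $1-\Sigma_N$ removes the terms $\mathcal O_N$, at a cost $O_\delta(\epsilon^2)$ per period. The limit is therefore the tensor square of the one-point limit, which proves the second claim.

Finally, $\tilde Q=t^qQ$ is non-negative and satisfies $\tilde Q'=L\tilde Q+\tilde QL-t^{-1}\mathcal L\tilde Q$. We have $\Tr Q\geq1$ and $0\leq\Tr\tilde Q'\leq2\|L\|\Tr\tilde Q$, so $\Tr\tilde Q$ has a positive finite limit at $0$. The operator $\mathcal L$ is self-adjoint, and it is negative definite on traceless matrices by Schur's lemma. In the variable $r=\log(1/t)$, the traceless part $\tilde Q_0$ solves $\del_r\tilde Q_0=\mathcal L\tilde Q_0+O(e^{-r})$, so it tends to $0$.
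\end{proof}

\subsection{Convergence}

\begin{proposition}\label{prop:average}
Let $(m_\epsilon)$ be random finite positive measures on $\S^1$, independent of $\zeta$, which converge weakly in probability to an atomless (possibly zero) measure $m$. Then, weakly in probability,
\[(1-e^{-2\epsilon})^q\,\Phi_0\Phi_0^*(e^{-\epsilon+i\theta})\,\d m_\epsilon\longrightarrow\frac{cY}{\dim V}\,\Id\,\d m,\qquad c:=2^qc_0c_1\dim V.\]
\end{proposition}
\begin{proof}
Let $\epsilon\leq s\leq1$ and $j=j(s)$. Let $U(\theta)$ be the unitary operator $u_1(\zeta_1)\cdots u_j(\zeta_j)$ evaluated at $e^{i\theta}$. The first $j$ contractions in \eqref{eq:X} differ from the identity by $O(\epsilon t_j)=O(s)$ in total. So $\Phi_0=\sqrt{\Pi_j}\,(U+O(s))X_j$, with a deterministic constant, and
\begin{equation}\label{eq:approx}
\Phi_0\Phi_0^*=\Pi_j\big(UZ_sU^*+O(s)\Tr Z_s\big).
\end{equation}
By Lemma~\ref{lem:Y}, $(1-e^{-2\epsilon})^q\Pi_j\to(2s)^qc_0Y$ almost surely.

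The field $Z_s$ is independent of the $\sigma$-algebra $\mathcal F$ generated by $m_\epsilon$ and $\zeta_1,\dots,\zeta_j$. If $\Xi(\theta)$ is an $\mathcal F$-measurable matrix of norm at most $1$, Proposition~\ref{prop:layer} gives
\[\E\Big[\Big|\int\Tr\big(\Xi(Z_s-Q(s))\big)\d m_\epsilon\Big|^2\,\Big|\,\mathcal F\Big]\leq C_s\,m_\epsilon^{\otimes2}\big(|e^{i\theta}-e^{i\theta'}|\leq\delta\big)+o(1)\,m_\epsilon(\S^1)^2.\]
Since $m$ is atomless, the right-hand side tends to $0$ in probability as $\epsilon\to0$ and then $\delta\to0$. So, when \eqref{eq:approx} is integrated against $f\,\d m_\epsilon$ with $f$ continuous, we may replace $Z_s$ by $Q(s)$, up to an error which tends to $0$ in probability. As $s\to0$, we have $s^qUQ(s)U^*\to c_1\Id$ uniformly in $U$, and $s^{q+1}\Tr Q(s)\to0$. The result follows.
\end{proof}

Apply Proposition~\ref{prop:average} to \eqref{eq:split}, with $m_\epsilon=\km_\epsilon$ in cases (i) and (iii), and $m_\epsilon=\sqrt{\log(1/\epsilon)}\,\km_\epsilon$ in case (ii). The trace of \eqref{eq:split} is $\langle v,\d M^\epsilon v\rangle$. Hence this coefficient, suitably normalised, converges to $cY\km$ in cases (i) and (ii), and to $0$ in case (iii).

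By conjugation invariance, the same holds for every $u\in Gv$, with another copy of $(Y,\km)$. By Lemma~\ref{lem:span}, each matrix coefficient of $M^\epsilon$ is a fixed finite linear combination of the measures $\langle u,M^\epsilon u\rangle$. This proves (i), (ii), (iii), the absence of atoms, and Theorem~\ref{thm:structure}.

For $gg^*$, write $\Id=\sum_ar_av_av_a^*$ with real $r_a$ and $v_a\in Gv$. Then $\varrho(gg^*)=\sum_ar_a(gv_a)(gv_a)^*$, and Proposition~\ref{prop:average} gives the limit
\[\sum_ar_a\frac{\langle v_a,Mv_a\rangle}{\dim V}\Id=\frac{\Tr M}{\dim V}\Id.\]

\subsection{Completing the proof}
It remains to show that $\det M(I)>0$ almost surely for a fixed open arc $I$, since countably many arcs suffice. Let $n=\dim V$ and $j=nd$. By \eqref{eq:w}, $g=u_1\cdots u_jg_jw^{-1}$, and $u_1\cdots u_j$ is unitary up to $O(\epsilon)$ on the circle of radius $e^{-\epsilon}$. So the normalised measures built from $g_j$ converge in probability to $M_j:=w^*Mw$. In particular, $M_j$ is a function of $g_j$ alone. Its coefficient $\langle v,M_jv\rangle=\Pi_j^{-1}cY\km$ is atomless and charges $I$.

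Put $w'=w(\infty)^{-1}w$. It lies in $W':=\exp\operatorname{span}\{e_{\beta_l}z^{-n_l}:l\leq j\}$, and
\[\det M(I)=\Delta(w'),\qquad\Delta(w'):=\det\int_I(w'^{-1})^*\,\d M_j\,w'^{-1}.\]
Fix $g_j$. Then $\Delta$ is a real polynomial on $W'$, and $w'$ is a real-analytic function of $\zeta\in\C^j$. Its differential at $0$ is the polar part of $-\Ad_{g_j}^{-1}\sum_l\bar\zeta_le_{\beta_l}z^{-n_l}$. As $g_j(0)=1$, this is triangular with respect to the order of the pole, and invertible. So the image of $\zeta\mapsto w'$ contains an open subset of $W'$. Since $\zeta$ has a density and is independent of $g_j$, it suffices to show that $\Delta$ is not identically zero.

By the differentiation theorem for measures, there are distinct points $z_1,\dots,z_n\in I$ such that $M_j(I_a)/\Tr M_j(I_a)\to Q_a$ as the arcs $I_a$ centred at $z_a$ shrink, with $Q_av\neq0$. The subspace $\bigcap_{h\in N_+}h\ker Q_a$ is $N_+$-invariant and does not contain $v$, so it is zero. We can therefore choose $h_1,\dots,h_n\in N_+$ one after the other, lowering the dimension of the intersection at each step, so that $\bigcap_ah_a\ker Q_a=0$. Then $\sum_a(h_a^{-1})^*Q_ah_a^{-1}$ is positive definite. Each root coordinate in $W'$ may involve $z^{-1},\dots,z^{-n}$, so there is $w'\in W'$ with $w'(z_a)=h_a$ for all $a$. Restricting the integral to small arcs $I_a$ shows that $\Delta(w')>0$. This ends the proof of Theorem~\ref{thm:main}.\qed

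\begin{proof}[Proof of Corollary \ref{cor}]
For a non-negative matrix $Q$, we have
\[\langle v,Qv\rangle\leq\Tr Q\leq\sum_a|r_a|\langle v_a,Qv_a\rangle.\]
Part (a) follows from this, Theorem~\ref{thm:structure} and Section~\ref{sec:GMC}.

For (b), the same inequalities show that the expectation is comparable to
\[\E|g(z)v|^{2p}=(1-|z|^2)^{-p^2\tau}\,\E|\Phi_0(z)|^{2p}.\]
Let $|z|=e^{-\epsilon}$ and $j=j(1)$. By \eqref{eq:X}, $|\Phi_0|^2\asymp\Pi_j|X_j|^2$ with deterministic constants, and the two factors are independent. All moments of $|X_j|$ are bounded and $\E|X_j|\geq1$, so $\E|X_j|^{2p}\asymp1$. We conclude by Lemma~\ref{lem:Y}.
\end{proof}

\end{document}
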